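\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\chr}{\operatorname{char}}

\title{Cellular resolutions and linear strands of edge ideals\\ of multipartite uniform clutters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nematbakhsh showed that the first linear strand of the edge ideal of a $d$-partite $d$-uniform clutter is supported on a relative simplicial complex.
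We show that, over any field, the whole minimal free resolution of every monomial ideal is supported on a relative CW complex. An ordinary CW complex suffices for all $d$-partite $d$-uniform clutters and for all graphs.
For multipartite clutters we describe every linear strand, and we give a characteristic free formula for the first two strands and the maps between them.
We characterize the squarefree monomial ideals whose first linear strand is supported on a relative simplicial complex, and the multipartite types for which it is always supported on a regular CW complex.
The examples that prove sharpness also disprove a conjecture of Katth\"an.
As an application, we compute the last column of the Lyubeznik table of the cover ideal of any graph.
\end{abstract}

\section{Introduction}

A basic problem about a monomial ideal $I$ is to realize its minimal free resolution as the chain complex of a space.
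Cellular resolutions \cite{BS,BW} were designed for this purpose, but M.~Velasco \cite{Vel} found an ideal whose minimal free resolution is not supported on any CW complex.
A.~Nematbakhsh \cite[Theorems 3.7 and 3.8]{Nem} used pairs of spaces instead.
He assumed that $I$ is squarefree and has an {\it admissible sequence}, that is, a regular sequence of monomials in the Alexander dual $I^\vee$ whose length is the least degree of a generator of $I$.
The main examples are edge ideals of $d$-partite $d$-uniform clutters and flag ideals of graded posets.
He constructed the first linear strand of $I$ and showed that it is supported on a relative simplicial complex $(X(I),Y(I))$.
In this article we pass from the first strand to the whole resolution, we remove the hypothesis on $I$, and we determine when the supporting complex can remain simplicial.

\subsection*{The whole resolution}
Theorem \ref{thm-rel} states that the minimal free resolution of {\it every} monomial ideal is supported on a CW pair $(X,Y)$. One can take $Y$ to be two points.
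If $I$ has an admissible sequence of length at least two, one can also take $Y=Y(I)$ and obtain $X$ by attaching cells to $X(I)$.
Theorem \ref{thm-abs} shows that $Y$ can be empty for $d$-partite $d$-uniform clutters, for flag ideals of arbitrary posets, and for arbitrary graphs.
In particular, every quadratic monomial ideal has a minimal cellular resolution.

Minimal cellular resolutions were known for special families. These include Ferrers hypergraphs \cite{NR}, cointerval hypergraphs \cite{DE}, complements of cycles \cite{Bie}, forests \cite{BM} and complementary edge ideals \cite{Mor}.
G.~Fl{\o}ystad, I.~Gabrielsen and A.~Mafi \cite{FGM} treated the $d$-partite $d$-uniform clutters that have a linear resolution.
The closest result for arbitrary monomial ideals is due to T.~Clark and A.~Tchernev \cite{CT}, who support the minimal free resolution on a homology CW-poset.

\subsection*{Linear strands}
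The attaching maps in the theorems above come from the Hurewicz theorem and are not explicit.
Theorem \ref{thm-strands} gives the algebraic counterpart.
If $I^\vee$ contains a regular sequence of $d$ monomials, it describes the resolution by means of a subcomplex of a product of $d$ simplices.
The strands of degrees $d$ and $d+1$, together with the maps between them, are given by a formula with coefficients $0,\pm1$ that is valid over every field.
No such formula exists for the next strand (Corollary \ref{cor-sharp}).

\subsection*{Regular and simplicial supports}
Theorem \ref{thm-simp} replaces the admissible sequence in \cite[Theorem 3.8]{Nem} by a necessary and sufficient condition.
Regular CW complexes allow further clutters.
Suppose that every edge has exactly $a_i\geq1$ vertices in the $i$-th part of a partition.
Theorem \ref{thm-type} states that the first linear strands of all such clutters are supported on regular CW complexes if and only if $\sum(a_i-1)\leq1$.
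The case $\sum(a_i-1)=0$ is that of \cite{Nem}; see \cite{Van} for related results.
The new case contains all graphs. Hence every quadratic monomial ideal with a linear resolution has a minimal resolution supported on a regular CW complex. N.~Horwitz \cite{Hor} proved this under an additional condition on the graph.

L.~Katth\"an \cite{Kat} showed that the $2$-linear strand of a monomial ideal can be written with coefficients $0,\pm1$. This fails for the $4$-linear strand by an example of V.~Reiner and V.~Welker \cite{RW}.
Katth\"an conjectured that it holds for the $3$-linear strand \cite[Section 4.3]{Kat}.
Example \ref{exa-cubic} is a counterexample. Here, as in \cite{Kat}, we work with the fine grading throughout.

\subsection*{Structure of the paper}
Section \ref{sec-pre} fixes notation.
Section \ref{sec-cw} constructs the CW complexes, and Section \ref{sec-strands} computes the linear strands.
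Section \ref{sec-support} treats regular and simplicial supports and contains the examples that show sharpness.
Section \ref{sec-lyu} gives the application to Lyubeznik numbers.
The Appendix corrects a criterion for linear resolutions stated in \cite{Nem}.

\section{Preliminaries}
\label{sec-pre}

\subsection{Monomial ideals and linear strands}
Let $\kk$ be a field, let $V$ be a totally ordered set of $n$ variables, and let $R=\kk[V]$.
Ideals are nonzero and proper. All maps and bases are homogeneous for the $\ZZ^n$-grading.
For $A\subseteq V$ we put $m_A=\prod_{v\in A}v$. We write $A+v$ and $A-v$ for adding and removing an element, and $\langle A\rangle$ for the simplex on $A$.

The {\it $r$-linear strand} of a minimal free resolution is formed by the generators of degree $i+r$ in homological degree $i$, for all $i$, and the linear entries between them.
The strands of degree at most $r$ together form a subcomplex of the resolution.
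The lowest nonzero strand is the {\it first linear strand}.

Let $I$ be squarefree with Stanley--Reisner complex $\Delta$, and put $\alpha(v,A)=|\{w\in A: w<v\}|$.
By \cite[Theorem 1.1]{Kat}, which builds on \cite{RW,Yan}, the $r$-linear strand of $I$ is
\begin{equation}\label{eq-kat}
\bigoplus_{A\neq\emptyset}R(-A)\otimes\tH^{r-2}(\Delta_A;\kk),\qquad
z\longmapsto\sum_{v\in A}(-1)^{\alpha(v,A)}\,v\otimes z|_{A-v}.
\end{equation}
Let $d$ be the least degree of a generator. Let $C$ be the set of supports of the generators of degree $d$, and let $C_A=\{e\in C:e\subseteq A\}$.
The relative cochain complex of $(\langle A\rangle,\Delta_A)$ vanishes below degree $d-1$.
Hence the coboundary map identifies $\tH^{d-2}(\Delta_A;\kk)$, compatibly with restriction, with the space $Z_A$ of functions $z:C_A\to\kk$ satisfying
\begin{equation}\label{eq-cocycle}
\sum_{v\in B,\ B-v\in C}(-1)^{\alpha(v,B)}z(B-v)=0\qquad\text{for all }B\subseteq A\text{ with }|B|=d+1.
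\end{equation}

\subsection{Clutters and boxes}
We identify a clutter $C$ with its set of edges. Its edge ideal is $I(C)=(m_e:e\in C)$.
Let $a_1,\ldots,a_d$ be positive integers.
We say that $C$ has {\it type} $(a_1,\ldots,a_d)$ if there is a partition $V=V_1\cup\cdots\cup V_d$ with $|e\cap V_i|=a_i$ for all $e\in C$ and all $i$.
Thus $d$-partite $d$-uniform clutters have type $(1,\ldots,1)$.
Graphs have type $(2)$, which we count as a case of type $(2,1,\ldots,1)$.

Let $I$ be squarefree. The supports of a regular sequence of $d$ monomials in $I^\vee$ are disjoint sets $V_1,\ldots,V_d$, each of which meets the support of every generator of $I$.
A {\it box} is a subset $A$ of $\bigcup V_i$ that meets every $V_i$.
The boxes index the faces
\[
\Pi_A=\langle A\cap V_1\rangle\times\cdots\times\langle A\cap V_d\rangle
\]
of the polytope $\Pi=\prod\langle V_i\rangle$, and we put $\dim A=|A|-d$.
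Boxes of dimension zero are called {\it transversals}.
We orient the faces and denote the incidence numbers by $[A:A-v]$. This number is zero if $A-v$ is not a box.

A box $A$ is {\it full} if $m_t\in I$ for all transversals $t\subseteq A$.
The full boxes form the {\it complex of boxes} of \cite{NR}.
For an admissible sequence, the complex $Y(I)$ of \cite{Nem} consists of the subsets of $\bigcup V_i$ that are not boxes, and $X(I)$ is obtained from it by adding the full boxes.
The nerve theorem gives $Y(I)\simeq S^{d-2}$.

\subsection{Labeled CW pairs}
A {\it labeled CW pair} consists of a finite CW complex $X$, a subcomplex $Y$, and a monomial $m_\sigma$ for each cell $\sigma$ outside $Y$.
We require that, for every monomial $m$, the union $X_{\leq m}$ of $Y$ and the cells whose labels divide $m$ be a subcomplex.
Using proper divisors of $m$ defines $X_{<m}$.
The complex $\mcF_{(X,Y)}$ of free $R$-modules has a basis element $e_\sigma$ of degree $m_\sigma$ for each cell outside $Y$, and its differential is
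\[
e_\sigma\longmapsto\sum_\tau[\sigma:\tau]\,\frac{m_\sigma}{m_\tau}\,e_\tau .
\]
A complex is {\it supported} on $(X,Y)$ if it is isomorphic to $\mcF_{(X,Y)}$ up to a homological shift.
For $Y=\emptyset$ we write $\mcF_X$; this is the notion of cellular resolution used in \cite{BW,Vel}.
If $X$ is regular, all incidence numbers are $0$ or $\pm1$.
Following \cite{Nem}, {\it supported on a relative simplicial complex} means that $Y\subseteq X$ are simplicial complexes on $V$ and each face $A$ is labeled by $m_A$.

We use the nerve theorem and Quillen's fiber lemma \cite[Section 10]{Bjo}. We also use the gluing lemma \cite[Section 4.G]{Hat}: a map that respects finite covers by subcomplexes is a homotopy equivalence if it is one on all members of the covers and on all their intersections.

\section{Minimal free resolutions supported on CW pairs}
\label{sec-cw}

We build $X$ one multidegree at a time.
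The step is a variant of the classical construction of minimal cell structures \cite[Section 4.C]{Hat}.
Simply connected spaces are understood to be connected.

\begin{lemma}\label{lem-kill}
Let $Z$ be a nonempty finite CW complex whose components have free fundamental groups.
Then $Z$ is a subcomplex of a finite, simply connected, $\kk$-acyclic CW complex $Z'$ such that the cellular chain complex $C_\bullet(Z',Z;\kk)$ has zero differential.
\end{lemma}

\begin{proof}
Suppose that we attach $(j+1)$-cells along cellular maps of $S^j$ whose classes form a basis of $\tH_j(-;\kk)$.
By the long exact sequence of the pair, this kills $\tH_j(-;\kk)$ and changes no other reduced homology group over $\kk$.
We do this for $j=0,1,2,\ldots$ in turn.

For $j=0$, join the components by a tree of edges. The fundamental group is then free.
For $j=1$, attach discs along a free basis of this group. The result is simply connected.

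Let $j\geq2$ and let $Z_j$ be the complex obtained so far.
For $i<j$ we have $\tH_i(Z_j;\kk)=0$, so $\tH_i(Z_j;\ZZ)$ belongs to the Serre class of finite abelian groups $G$ with $G\otimes\kk=0$.
By Serre's Hurewicz theorem \cite{Ser}, the cokernel of $\pi_j(Z_j)\to H_j(Z_j;\ZZ)$ belongs to the same class.
Moreover, $H_j(Z_j;\kk)=H_j(Z_j;\ZZ)\otimes\kk$, since the Tor term vanishes.
Thus $H_j(Z_j;\kk)$ has a basis of spherical classes, as required.

After finitely many steps we reach a $\kk$-acyclic complex $Z'$.
The number of new $(j+1)$-cells is $\dim\tH_j(Z;\kk)=\dim H_{j+1}(Z',Z;\kk)$. This forces the differential to vanish.
\end{proof}

For a monomial $m\in I$, let $\Lambda^m=\{F\subseteq\supp(m): m/m_F\in I\}$ be the upper Koszul simplicial complex.
Let $m_I$ be the least common multiple of the minimal generators of $I$.

\begin{proposition}\label{pro-crit}
Let $I$ be a monomial ideal. Let $Y$ be a finite CW complex homotopy equivalent to $S^N$, where $N\geq-1$ and $S^{-1}=\emptyset$.
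Suppose that, for every $m\in I$ dividing $m_I$, the components of the join $Y*\Lambda^m$ have free fundamental groups.
Then the minimal free resolution of $I$ is supported on a pair $(X,Y)$.
\end{proposition}

\begin{proof}
We start with $Y$ and treat the divisors $m$ of $m_I$ in order of increasing degree.
We add cells labeled $m$ so that the following conditions hold.
\begin{enumerate}
\item[(1)] If $m\notin I$, then $X_{\leq m}=Y$. If $m\in I$, then $X_{\leq m}$ is simply connected and $\kk$-acyclic.
\item[(2)] The complex $C_\bullet(X_{\leq m},X_{<m};\kk)$ has zero differential.
\end{enumerate}
If $m\notin I$, we add nothing. If $m\in I$ and $X_{<m}$ is empty, we add one vertex.
In all other cases we apply Lemma \ref{lem-kill} to $X_{<m}$. We must check its hypothesis.

To this end, enlarge $X_{<m}$ to an auxiliary labeled complex $\widehat X$, which may be infinite.
For the proper divisors $m'\in I$ of $m$, in order of increasing degree, attach cells labeled $m'$ to make $\widehat X_{\leq m'}$ contractible.
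By (1), cells of dimension at least three suffice. So $\widehat X$ and $X_{<m}$ have the same $2$-skeleton.

Let $T$ be the simplex on the minimal generators of $I$, labeled by least common multiples.
The join $Y*T_{\leq m'}$ is contractible if $m'\in I$ and equals $Y$ otherwise.
Hence the identity of $Y$ extends, cell by cell, to a map $\widehat X\to Y*T_{<m}$ that sends each $\widehat X_{\leq m'}$ into $Y*T_{\leq m'}$.
Each of these restrictions is a homotopy equivalence.
The subcomplexes with $m'=m/v$, for $v\in\supp(m)$, cover the two spaces, and their intersections are the subcomplexes with $m'=m/m_F$.
The gluing lemma gives $\widehat X\simeq Y*T_{<m}$.
Finally, the cover of $T_{<m}$ by the simplices $T_{\leq m/v}$ has nerve $\Lambda^m$.
So $X_{<m}$ has the same components and fundamental groups as $Y*\Lambda^m$, and the lemma applies.

Condition (1) now holds for all monomials $m$, because $X_{\leq m}=X_{\leq\gcd(m,m_I)}$.
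The part of $\mcF_{(X,Y)}$ of multidegree $m$ is $C_\bullet(X_{\leq m},Y;\kk)$. It is zero for $m\notin I$.
For $m\in I$, the connecting maps $H_{j+1}(X_{\leq m},Y;\kk)\to\tH_j(Y;\kk)$ are isomorphisms, and they are compatible with divisibility of $m$.
Therefore the homology of $\mcF_{(X,Y)}$ is the module $I$, placed in degree $N+1$.
By (2), the differential has no unit entries.
By Nakayama's lemma there are then no terms below degree $N+1$, and the complex is the minimal free resolution.
\end{proof}

\begin{theorem}\label{thm-rel}
Let $I$ be any monomial ideal over any field. Let $Y$ be a finite CW complex homotopy equivalent to $S^N$ with $N\geq0$.
Then the minimal free resolution of $I$ is supported on a CW pair $(X,Y)$.

If $I$ is squarefree and has an admissible sequence of length $d\geq2$, one can take $Y=Y(I)$ and choose $X$ to contain $X(I)$ as a labeled subcomplex.
\end{theorem}

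\begin{proof}
The join $Y*\Lambda^m$ is homotopy equivalent to a suspension, so its components have free fundamental groups. Hence Proposition \ref{pro-crit} applies.

For the second statement, let $A$ be a full box.
Every divisor of $m_A$ that lies in $I$ again comes from a full box.
The complexes $Y(I)\cap\langle A\rangle$ and $Y(I)$ are each covered by the $d$ simplices obtained by omitting one of the sets $V_i$, and the two covers have the same nerve.
So the inclusion between them is a homotopy equivalence, and $Y(I)\cup\langle A\rangle$ is contractible.
In the induction above we may therefore take $\langle A\rangle$ as the only cell labeled $m_A$.
\end{proof}

By Velasco's example, the condition $N\geq0$ cannot be dropped in general. It can be dropped for the following classes.

\begin{theorem}\label{thm-abs}
Over any field, the minimal free resolution of $I(C)$ is supported on a CW complex in each of the following cases.
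\begin{enumerate}
\item[(1)] $C$ is $d$-partite and $d$-uniform. The CW complex can then be chosen to contain the complex of boxes.
\item[(2)] $C$ has type $(2,1,\ldots,1)$. This includes all graphs.
\item[(3)] $C$ is the set of maximal cliques of a graph. This includes the set of maximal chains of any poset.
\end{enumerate}
The same holds for every monomial ideal generated in degree two.
\end{theorem}

\begin{proof}
We apply Proposition \ref{pro-crit} with $Y=\emptyset$.
Let $A$ contain an edge. The facets of $\Lambda=\Lambda^{m_A}$ are the sets $A\setminus e$ with $e\in C_A$.

Suppose that two distinct vertices $u,v\in A$ lie in no common edge of $C_A$.
Then every facet of $\Lambda$ contains $u$ or $v$. So $\Lambda$ is a cone or a union of two cones, and it is homotopy equivalent to a suspension.

Suppose that there are no such vertices.
In cases (1) and (3) the set $A$ is then an edge, and $\Lambda=\{\emptyset\}$.
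In case (2), $A$ has exactly one vertex in each of $V_2,\ldots,V_d$, and every pair in $A\cap V_1$ completes these vertices to an edge.
So $\Lambda$ is a skeleton of $\langle A\cap V_1\rangle$.
In all cases the fundamental groups are free.

In case (1) we may take $\Pi_A$ as the only cell labeled $m_A$ whenever $A$ is full.
The last statement follows from (2) by polarization.
\end{proof}

\section{Linear strands of edge ideals of multipartite clutters}
\label{sec-strands}

Let $I$ be squarefree, and let $V_1,\ldots,V_d$ be the supports of a regular sequence of monomials in $I^\vee$. The sequence need not be admissible.
After enlarging $V_1$, we assume that these sets partition $V$.
The boxes $B$ with $m_B\notin I$ form a subcomplex $\Gamma$ of $\Pi$. We put $\Gamma_A=\Gamma\cap\Pi_A$, so that $A$ is full if and only if $\Gamma_A$ is empty.
For a $d$-partite $d$-uniform clutter, the vertices of $\Gamma$ are the transversals that are not edges, and two of them are adjacent when they differ in one part.

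Let $\tC^\bullet(\Gamma_A)$ be the augmented cellular cochain complex over $\kk$, and let $\delta$ be $(-1)^{\dim A}$ times its coboundary map.
Define
\[
\mcT_i=\bigoplus_{A\text{ a box}}R(-A)\otimes\tC^{\dim A-i-1}(\Gamma_A),\qquad
\partial c=\sum_{v\in A}[A:A-v]\,v\otimes c|_{\Gamma_{A-v}} .
\]
The maps $\delta$ and $\partial$ square to zero and anticommute.

\begin{lemma}\label{lem-T}
The homology of $(\mcT,\delta+\partial)$ is $I$, placed in degree zero.
\end{lemma}

\begin{proof}
Projection to the cochains of degree $-1$ is a surjective chain map $\pi:\mcT\to\mcF_\Pi$, where $\Pi_A$ is labeled by $m_A$.
Since the faces of $\Pi$ are contractible, $\mcF_\Pi$ resolves the product $P\supseteq I$ of the ideals $(V_1),\ldots,(V_d)$.

Fix a monomial $m$ with support $U$.
If $m\notin I$, then $\Gamma_A=\Pi_A$ is acyclic for all boxes $A\subseteq U$. So $\mcT$ is exact in multidegree $m$.

If $m\in I$, filter the kernel of $\pi$ in multidegree $m$ by cochain degree.
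The associated graded complex has one summand for each cell $B$ of $\Gamma_U$. This summand has basis $\{A:B\subseteq A\subseteq U\}$ and differential $\partial$.
As $m_B\notin I$, there is some $v\in U\setminus B$.
Pairing $A$ with $A+v$ shows that the summand is the mapping cone of an isomorphism, hence exact.
Thus $\pi$ identifies the homology of $\mcT$ with the submodule $I$ of $P$.
\end{proof}

For each box $A$ that is not full, fix a vertex $b_A$ of $\Gamma_A$.
Splitting the complexes $\tC^\bullet(\Gamma_A)$ gives chain maps $\iota:\tH^\bullet\to\tC^\bullet$ and $p:\tC^\bullet\to\tH^\bullet$, and a map $h$ of degree $-1$, with
\[
p\iota=1,\qquad 1-\iota p=\delta h+h\delta,\qquad h\iota=0,\quad ph=0,\quad h^2=0.
\]
As a complement of the constants in $\tC^0(\Gamma_A)$ we use the functions that vanish at $b_A$.
Then $\iota(\tH^0)$ consists of the locally constant functions vanishing at $b_A$, and $h(c)=(-1)^{\dim A}c(b_A)$ for $c\in\tC^0(\Gamma_A)$.
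Splittings are used in a similar way, on Koszul simplicial complexes, by Eagon, Miller and Ordog \cite{EMO}.

\begin{theorem}\label{thm-strands}
The minimal free resolution of $I$ has terms and differential
\[
F_i=\bigoplus_{A\text{ a box}}R(-A)\otimes\tH^{\dim A-i-1}(\Gamma_A;\kk),\qquad
D=\sum_{j\geq0}(-1)^j\,p\,\partial(h\partial)^j\iota .
\]
In particular, the $r$-linear strand is $\bigoplus_AR(-A)\otimes\tH^{r-d-1}(\Gamma_A;\kk)$, with the differential induced by $\partial$.

The subcomplex formed by the strands of degrees $d$ and $d+1$ has the following basis, in which each element has multidegree $A$.
\begin{itemize}
\item For each full box $A$, there is an element $e_A$ in homological degree $\dim A$.
\item For each other box $A$ and each component $K$ of $\Gamma_A$ with $b_A\notin K$, there is an element $e_{A,K}$ in homological degree $\dim A-1$.
\end{itemize}
Define $e_{A,K}$ for the component containing $b_A$ by the relation $\sum_Ke_{A,K}=0$. On the basis elements,
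\begin{align*}
De_A&=\sum_v[A:A-v]\,v\,e_{A-v},\\
De_{A,K}&=\sum_v[A:A-v]\,v\sum_{L\subseteq K}e_{A-v,L}\\
&\qquad+(-1)^{\dim A}\sum_{(v,w)}[A:A-v]\,[A-v:A-v-w]\,vw\,e_{A-v-w}.
\end{align*}
Here $L$ runs over components of $\Gamma_{A-v}$. The last sum is over the ordered pairs such that $A-v-w$ is a full box, $A-v$ is not full, and $b_{A-v}\in K$.
This subcomplex is characteristic free, and its coefficients are $0$ and $\pm1$.
\end{theorem}

\begin{proof}
The map $h\partial$ lowers $\dim A$, so it is nilpotent.
The perturbation lemma \cite{Cra} states that, in this situation, $(F,D)$ is a complex homotopy equivalent to $(\mcT,\delta+\partial)$.
The $j$-th summand of $D$ has entries of degree $j+1$.
So $F$ is minimal, and by Lemma \ref{lem-T} it is the minimal free resolution. Its linear part is $p\partial\iota$.

Let $e_A$ be the class of $1\in\tC^{-1}(\Gamma_A)$, and let $e_{A,K}$ be the class of the indicator function $1_K$.
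For a basis element we have $\iota e_{A,K}=1_K$.
Since $h$ vanishes on $\tC^{-1}$, only $j=0$ contributes to $De_A$, and only $j=0,1$ contribute to $De_{A,K}$.
The terms with $j=0$ are the linear terms displayed.
On $\Gamma_{A-v}$, the map $h$ sends the restriction of $1_K$ to $(-1)^{\dim A-1}$ if $A-v$ is not full and $b_{A-v}\in K$, and to zero otherwise.
Applying $-p\partial$ gives the quadratic terms.

If $b_{A-v}\in K$, then $\sum_{L\subseteq K}e_{A-v,L}=-\sum_{L\not\subseteq K}e_{A-v,L}$.
If both $(v,w)$ and $(w,v)$ occur in the last sum, their terms cancel.
So all coefficients are $0$ or $\pm1$.
\end{proof}

The elements $e_A$ recover the first linear strand of \cite{Nem}.
If $I$ has regularity at most $d+1$, the two displayed formulas give the entire resolution.
For bipartite graphs, the related reduction of the independence complex to a suspension appears in \cite{NR}, and regularity three is studied in \cite{FG}.

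\section{Regular and simplicial supports of the first linear strand}
\label{sec-support}

\subsection{Regular CW complexes}
Let $C$ have type $(2,1,\ldots,1)$ with parts $V_1,\ldots,V_d$, so that $C$ is $(d+1)$-uniform.
For a box $A$, define a graph $G_A$ on $A\cap V_1$ as follows. Join $u$ and $u'$ if $\{u,u'\}\cup t\notin C$ for some transversal $t\subseteq A$ of $V_2,\ldots,V_d$. (For $d=1$ we take $t=\emptyset$.)
Every box with only one element in $V_1$ belongs to $\Gamma$. Hence the components of $\Gamma_A$ correspond to those of $G_A$.
Note that $G_B\subseteq G_A$ for $B\subseteq A$, and that $G_{A-u}$ is an induced subgraph of $G_A$ for $u\in V_1$.
We cut each face of $\Pi$ into one piece for each component.

\begin{lemma}\label{lem-walls}
The polytope $\Pi$ has a regular CW subdivision, whose open cells are called chambers and walls, with the following properties.
\begin{enumerate}
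\item[(a)] The relative interior of $\Pi_A$ is the union of chambers $c_{A,K}$ of dimension $\dim A$, one for each component $K$ of $G_A$, and of walls of dimension $\dim A-1$.
\item[(b)] The walls form a subcomplex $W$.
\item[(c)] If $c_{B,L}$ lies in the closure of $c_{A,K}$, then $B\subseteq A$ and $L\subseteq K$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|V_1|$, allowing $C$ to be empty. If $|V_1|=1$, we let every open face be a chamber.
Otherwise pick $u\in V_1$, and take a subdivision of $\Pi'=\Pi_{V-u}$ with wall complex $W'$.
In this proof, $A$ and $B$ denote boxes that do not contain $u$.

For $z=(x,y)\in\Pi'$ with $x\in\langle V_1-u\rangle$, and for $0\leq t\leq1$, put $[z,t]=((1-t)x+tu,\,y)$.
This defines a quotient map $\Pi'\times[0,1]\to\Pi$. It is injective for $t<1$, and it maps the level $t=1$ onto a face $\Pi''$.
Choose a continuous function $f:\Pi'\to[0,1/2]$ with zero set $W'$.

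Call a component $K$ of $G_A$, and its chamber, {\it free} if $K$ is also a component of $G_{A+u}$.
By (c), all chambers in the closure of a free chamber are free.
For fixed $A$, the union of the chambers $c_{A,K}$ is dense in $\Pi_A$.
So by (c), a chamber $c_{B,L}$ with $B\subseteq A$ lies in the closure of exactly one of them, the one with $L\subseteq K$.
In particular, two of these closures meet only inside $W'$.
Hence there is a continuous function $g_A$ on $\Pi_A$ that equals $f$ on the closure of $c_{A,K}$ when $K$ is free, and equals $0$ on this closure otherwise.

We keep the cells of $\Pi'$ and add the following cells.
\begin{enumerate}
\item[(1)] The open faces of $\Pi''$ are chambers.
\item[(2)] A free chamber $c=c_{A,K}$ gives a wall $\{[z,f(z)]:z\in c\}$ and a chamber
$c_{A+u,K}=\{[z,t]:z\in c,\ 0<t<f(z)\}$.
\item[(3)] The component of $u$ in $G_{A+u}$ gets the chamber $\{[z,t]:z\in\operatorname{relint}\Pi_A,\ g_A(z)<t<1\}$.
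\end{enumerate}
The cells partition $\Pi$ and satisfy (a).
We must show that each new cell is the interior of a closed ball which is a union of cells, and that (b) and (c) hold. This is clear for the cells in (1).

The closure of a wall in (2) is the graph of $f$ over the ball $\bar c$.
It consists of the old walls in $\bar c$ and the new walls over the chambers in $\bar c$. This proves (b).

The closure of a chamber in (2) is the region $0\leq t\leq f(z)$ over $\bar c$.
It consists of $\bar c$ and the cells in (2) that come from chambers in $\bar c$, so (c) holds for it.
To see that it is a ball, identify $\bar c$ with a Euclidean unit ball. Then $E=\bar c\cap W'$ is a closed subset of the boundary sphere.
Put $\phi(z)=\min_{\zeta\in E}(1-z\cdot\zeta)$, or $\phi=1$ if $E$ is empty. This is a continuous concave function with zero set $E$.
The regions under $f$ and under $\phi$ are both obtained from $\bar c\times[0,1]$ by collapsing each segment over a point of $E$, so they are homeomorphic.
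The second region is a convex body, and its interior corresponds to the chamber.

For a chamber in (3), the map $[z,t]\mapsto[z,\,g_A(z)+t(1-g_A(z))]$ is a homeomorphism of $\Pi_{A+u}$ onto its closure, and it takes the relative interior onto the chamber.
Consider $c_{B,L}$ with $B\subseteq A$. On this chamber we have $g_A=g_B=f$ if $L$ lies in a free component of $G_A$, and $g_A=0$ otherwise.
So the closure is the union of all cells of $\Pi_{A+u}$, except for the chambers $c_{B,L}$ and $c_{B+u,L}$ with $L$ in a free component of $G_A$.
The components that index the remaining chambers lie in the component of $u$. This proves (c).
\end{proof}

\begin{proposition}\label{pro-walls}
Label each wall in the relative interior of $\Pi_A$ by $m_A$.
Then $W$ supports the first linear strand of $I(C)$ over every field.
\end{proposition}

\begin{proof}
Orient each chamber like the face in whose interior it lies. Then $A\mapsto\sum_Kc_{A,K}$ is the subdivision chain map.
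Together with (c), this shows that $[c_{A,K}:c_{A-v,L}]$ equals $[A:A-v]$ if $L\subseteq K$, and is zero otherwise.
Identify $c_{A,K}$ with $1_K\in H^0(\Gamma_A;\kk)$ and label it by $m_A$.
The cellular differential of a chamber $c$ is then $\partial c+\theta c$. For reasons of dimension, $\theta c$ is a combination of walls with the same label as $c$.

The cellular chain complex of $\Pi_A$ relative to its boundary has two terms, and its differential is $\theta$.
Its homology is spanned by $\sum_Kc_{A,K}$.
So $\theta$ induces an isomorphism from $\tH^0(\Gamma_A;\kk)$ onto the span of the walls labeled $m_A$.
Since the cellular differential squares to zero, the differential $D_W$ of $\mcF_W$ satisfies $D_W\theta=-\theta\partial$.
By Theorem \ref{thm-strands}, $\mcF_W$ is isomorphic to the $(d+1)$-linear strand.
\end{proof}

Polarization gives the following consequence.

\begin{corollary}
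The first linear strand of every monomial ideal generated in degree two is supported on a regular CW complex.
If the ideal has a linear resolution, this complex supports its minimal free resolution.
\end{corollary}

We turn to obstructions.
We say that a linear strand {\it contains five lines} if there are a set $A$ and variables $v_1,\ldots,v_5\notin A$ with the following properties.
The generators of multidegree $A$ span a plane. For each $i$, those of multidegree $A+v_i$ span a line. The coefficient of $v_i$ in the differential maps this line onto a line $L_i$ in the plane, and $L_1,\ldots,L_5$ are distinct.
The vectors in $\{0,\pm1\}^2$ span at most four lines. So such a strand cannot be written with coefficients $0,\pm1$.

\begin{example}\label{exa-cubic}
Let $A=\ZZ/7$. The triangles $\{i,i+1,i+3\}$ and $\{i,i+2,i+3\}$ form a torus with complete $1$-skeleton.
It is the quotient of the triangulated lattice $\ZZ^2$ by the kernel of $(a,b)\mapsto a+2b \bmod 7$. The steps $1,2,3$ lift to $(1,0),(0,1),(1,1)$.
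Its first homology group is this kernel, which has the basis $\xi=(1,3)$, $\eta=(2,-1)$.
The five cycles
\[
(0,2,4),\quad(0,1,2),\quad(0,1,4),\quad(0,2,4,6,1),\quad(0,1,2,3,4)
\]
have the classes $\xi$, $\eta$, $\xi+\eta$, $\xi-\eta$, $\xi+2\eta$.
Extend the $i$-th cycle to a connected graph on $A$ with no other cycle, and attach a cone over this graph with a new apex $v_i$. Add all edges $v_iv_j$.
Call the resulting $2$-dimensional complex $\Delta$, and let $C$ be the set of triples that are not faces of $\Delta$.

The Stanley--Reisner complex of the cubic ideal $I(C)$ has $2$-skeleton $\Delta$.
By \eqref{eq-kat}, the $3$-linear strand is given by the spaces $H^1(\Delta_B;\kk)$.
Restriction embeds $H^1(\Delta_{A+v_i};\kk)$ in $H^1(\Delta_A;\kk)\cong\kk^2$ as the annihilator $L_i$ of the $i$-th class.
If $\chr\kk\neq2,3$, these five lines are distinct. This disproves the conjecture of \cite[Section 4.3]{Kat}.

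Moreover, $\dim H^1(\Delta_{A+v_i+v_j};\kk)=1+\dim(L_i\cap L_j)$ for $i\neq j$.
We have $L_3=L_4$ in characteristic $2$, and $L_4=L_5$ in characteristic $3$.
In both cases some Betti number of the strand is larger than over $\QQ$.
\end{example}

\begin{example}\label{exa-22}
Let $V_1=\{1,2,3\}$ precede $V_2=\{p_0,\ldots,p_3,v_1,\ldots,v_5\}$. Let $C$ have type $(2,2)$, and let $B\supseteq V_1+p_0$.
Extend $z\in Z_B$ by zero to nonedges, and put $z_r(q,q')=(-1)^rz((V_1-r)\cup\{q,q'\})$ for $q<q'$ in $B\cap V_2$.
The equations \eqref{eq-cocycle} say that each $z_r$ is a $1$-cocycle on $\langle B\cap V_2\rangle$ and that $z_1+z_2+z_3=0$.
So $Z_B$ is the space of maps $\phi=(\phi_1,\phi_2,\phi_3):B\cap V_2\to\kk^3$ with $\phi(p_0)=0$ and $\phi_1+\phi_2+\phi_3=0$, subject to one equation $\phi_r(q)=\phi_r(q')$ for each nonedge $(V_1-r)\cup\{q,q'\}$ in $B$.

Choose the nonedges of $C$ so that these equations are
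\begin{gather*}
\phi_1(p_2)=\phi_1(p_1),\quad \phi_3(p_2)=\phi_3(p_0),\quad
\phi_2(p_3)=\phi_2(p_1),\quad \phi_3(p_3)=\phi_3(p_0),\\
\phi(v_i)=(\phi_1(p_a),\phi_2(p_b),\phi_3(p_c)),
\end{gather*}
where $(a,b,c)$ is $(1,0,0)$, $(0,1,0)$, $(0,0,1)$, $(0,2,1)$, $(3,0,1)$ for $i=1,\ldots,5$.
For $A=V_1\cup\{p_0,\ldots,p_3\}$, the space $Z_A$ is the plane given by
\[
\phi(p_1)=(x,y,-x-y),\qquad\phi(p_2)=(x,-x,0),\qquad\phi(p_3)=(-y,y,0).
\]
The spaces $Z_{A+v_i}$ embed in it as the zero sets $L_i$ of $x$, $y$, $x+y$, $2x+y$, $x+2y$. Also $Z_{A+v_i+v_j}\cong L_i\cap L_j$.
So the first linear strand contains five lines if $\chr\kk\neq2,3$. In characteristics $2$ and $3$, one of its Betti numbers is larger than over $\QQ$.
\end{example}

\begin{theorem}\label{thm-type}
Fix a field $\kk$ and positive integers $a_1,\ldots,a_d$.
The first linear strand of $I(C)$ is supported on a regular CW complex for every clutter $C$ of type $(a_1,\ldots,a_d)$ if and only if $\sum_i(a_i-1)\leq1$.
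\end{theorem}

\begin{proof}
If the sum is $0$, use the complex of boxes and Theorem \ref{thm-strands}. If it is $1$, use Proposition \ref{pro-walls}.

Otherwise some $a_i$ is at least $3$, or two of them are at least $2$.
Multiplying an ideal by a new variable only shifts its resolution. So it suffices to rule out a regular support $X$ in Examples \ref{exa-cubic} and \ref{exa-22}.
If $\chr\kk\neq2,3$, the five lines do this.

Let $\chr\kk$ be $2$ or $3$.
In positive homological degrees, the differential of $\mcF_X$ is injective on the $\kk$-span of the basis, by minimality.
It has integer matrices, so the same holds for the complex $\mcF_X$ formed over $\QQ$.
The augmentation of this rational complex onto $I(C)$ lifts to a chain map $\psi$ into the minimal free resolution over $\QQ$.
For degree reasons, $\psi_i$ maps the span of the basis into the span of the generators of the first linear strand.
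The map $\psi_0$ is injective. If $\psi_{i-1}$ is injective, then $\psi_i$ is injective on the span of the basis, and hence injective.
So each Betti number of the strand over $\QQ$ is at least the corresponding one over $\kk$. This contradicts both examples.
\end{proof}

The next corollary shows that Theorems \ref{thm-rel} and \ref{thm-abs} fail for regular complexes, and that the explicit part of Theorem \ref{thm-strands} cannot be extended.
That Betti numbers of bipartite graphs can depend on the characteristic is due to Dalili and Kummini \cite{DK}.

\begin{corollary}\label{cor-sharp}
For every $d\geq2$ there is a $d$-partite $d$-uniform clutter with the following properties.
Its $(d+2)$-linear strand has Betti numbers that depend on the characteristic, and it cannot be written with coefficients $0,\pm1$ if $\chr\kk\neq2,3$.
Over no field is its minimal free resolution supported on a regular CW pair.
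\end{corollary}

\begin{proof}
After multiplying by new variables, it suffices to treat $d=2$.
Let $V_1$ and $V_2$ be the sets of vertices and of facets of the complex $\Delta$ in Example \ref{exa-cubic}. Join a vertex to a facet if the facet does not contain it.
For $\emptyset\neq A\subseteq V_1$, the projection $\Gamma_{A\cup V_2}\to\Delta_A$ is a homotopy equivalence by the fiber lemma.
Indeed, the poset of cells whose first factor contains a given nonempty face $F$ retracts, by shrinking that factor to $F$, onto the face poset of the simplex on the facets containing $F$.
These equivalences commute with inclusions. So the claims about the strand follow from Theorem \ref{thm-strands} and Example \ref{exa-cubic}.

It remains to rule out a regular pair $(X,Y)$ when $\chr\kk=\ell\in\{2,3\}$.
Form $\mcF_{(X,Y)}$ over $\ZZ_{(\ell)}$. In each multidegree, its reduction modulo $\ell$ has homology only in the lowest homological degree.
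So it resolves a module $M$ whose multigraded components are free, of rank one in the multidegrees of $I$ and of rank zero elsewhere.
By Nakayama's lemma, multiplication by a variable maps each nonzero component isomorphically onto the next. Hence $M$ is the ideal $I$ over $\ZZ_{(\ell)}$.
Regularity and minimality over $\kk$ imply that no cell has the same label as one of its facets.
So $(X,Y)$ also supports the minimal free resolution over $\QQ$. This is impossible, since the Betti numbers differ.
\end{proof}

We do not know whether the first two strands of a $d$-partite $d$-uniform clutter are always supported together on a regular CW complex.

\subsection{Relative simplicial complexes}
Let $I$ be any squarefree monomial ideal. Let $C$ be the $d$-uniform clutter of its generators of least degree.
Two edges are {\it adjacent} if they share $d-1$ vertices. This defines the components of $C_A$.
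A component $K$ is {\it closed in $A$} if $e+v$ contains a second edge for all $e\in K$ and all $v\in A\setminus e$.

\begin{theorem}\label{thm-simp}
The first linear strand of $I$ is supported on a relative simplicial complex if and only if the following conditions hold.
\begin{enumerate}
\item[(1)] No set of $d+1$ vertices contains three edges.
\item[(2)] Either $\chr\kk=2$, or the edges can be oriented so that adjacent edges induce the same orientation on their intersection.
\item[(3)] For any edges $e$ and $f$, if the component of $e$ in $C_{e\cup f}$ is closed in $e\cup f$, then it contains $f$.
\end{enumerate}
In this case one can let $Y$ consist of the sets that contain no edge, and $X$ of the sets in which no $(d+1)$-subset contains exactly one edge.
\end{theorem}

\begin{proof}
Regard functions on $C$ as alternating cochains.
If a $(d+1)$-set contains exactly two edges $\sigma+a$ and $\sigma+b$, its equation \eqref{eq-cocycle} reads $z(a,\sigma)=z(b,\sigma)$.
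A nowhere zero solution of all equations of this kind is constant up to sign on each component of $C$, so it can be rescaled to have values $\pm1$.
Thus, given (1), condition (2) says that there is a nowhere zero solution $\epsilon$.

Assume (1)--(3).
The equations \eqref{eq-cocycle} say that $z/\epsilon$ is constant on each component of $C_A$ and vanishes on those that are not closed.
Let $K$ be closed in $A$, and let $e\in K$ and $f\in C_A$.
The component of $e$ in $C_{e\cup f}$ is closed in $e\cup f$, so $f\in K$ by (3). Hence $K=C_A$.
It follows that $Z_A$ is spanned by $\epsilon|_{C_A}$ if $A\in X\setminus Y$, and is zero otherwise.
In this basis, \eqref{eq-kat} is $\mcF_{(X,Y)}$.

Conversely, suppose that some simplicial pair $(X,Y)$ supports the strand.
Then $Z_A=0$ for $A\notin X\setminus Y$. For $A\in X\setminus Y$, the space $Z_A$ is spanned by a nonzero element $z_A$, and $z_A$ restricts to $z_{A-v}$ whenever $A-v\notin Y$.
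A $(d+1)$-set $B$ with $t\geq1$ edges has $\dim Z_B=t-1$, which gives (1).

Every edge $e$ lies in $X\setminus Y$. Put $\epsilon(e)=z_e(e)\neq0$.
If $e\subseteq A\in X\setminus Y$, then all sets between $e$ and $A$ lie in $X\setminus Y$, so $z_A(e)=\epsilon(e)$.
Taking $|A|=d+1$ gives (2).
Finally, let $K$ be closed in $A$. Then $\epsilon\cdot1_K$ is a nonzero element of $Z_A$, and hence a multiple of the nowhere zero function $z_A$.
So $K=C_A$, which gives (3).
\end{proof}

Condition (1) is a pseudomanifold condition on the Alexander dual. Such a condition is used in \cite{RW} to obtain coefficients $\pm1$.
The tight $5$-cycle, with oriented edges $(i,i+1,i+2)$ for $i\in\ZZ/5$, satisfies (1)--(3) but has no admissible sequence.
For graphs, condition (3) is automatic, and an orientation as in (2) makes every vertex a source or a sink. This gives the following.

\begin{corollary}
The first linear strand of the edge ideal of a graph $G$ is supported on a relative simplicial complex if and only if $G$ is bipartite, or $\chr\kk=2$ and $G$ has no triangle.
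\end{corollary}

\section{Applications to Lyubeznik numbers}
\label{sec-lyu}

Let $I$ be squarefree. By \cite[Corollary 4.2]{AV}, the Lyubeznik number $\lambda_{p,n-r}(R/I^\vee)$ is the dimension of the homology in degree $n-r-p$ of the $r$-linear strand of $I$, after all variables are set equal to $1$.
So Theorem \ref{thm-strands} expresses every column of the Lyubeznik table in terms of the complexes $\Gamma_A$.
For type $(2,1,\ldots,1)$, the last column consists of the Betti numbers of $W$.
For graphs we can replace $W$ by an explicit simplicial complex. A description of this kind was obtained for bipartite graphs in \cite[Theorem 4.1]{Nem}.

\begin{theorem}
Let $G$ be a graph on $n$ vertices with at least one edge.
Let $B(G)$ be the simplicial complex generated by the vertex sets of the subgraphs $K_{a,b}$ of $G$, where $a,b\geq1$ and the subgraphs need not be induced. Then
\[
\lambda_{p,n-2}(R/I(G)^\vee)=\dim_\kk H_{n-p-2}(B(G);\kk)\qquad\text{for all }p.
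\]
\end{theorem}

\begin{proof}
Here $\Pi=\langle V\rangle$, and $G_A$ is the complement of $G$ restricted to $A$.
Since $\Pi$ is contractible, it suffices to show that $H_\bullet(\Pi,W;\kk)\cong H_\bullet(\Pi,B(G);\kk)$.
For $K$ with $G_K$ connected, let $U_K$ be the set of vertices that are adjacent in $G$ to every vertex of $K$.
The chain complex of $(\Pi,W)$ has the basis $c_{K\cup S,K}$, where $S\subseteq U_K$.

The basis elements with $U_K\neq\emptyset$ span a subcomplex. Filter it by $|K|$.
The graded pieces are sums of augmented chain complexes of the simplices $\langle U_K\rangle$, so this subcomplex is exact.
The quotient has the basis $c_{K,K}$, where $G_K$ is connected and $U_K=\emptyset$, and its differential is the simplicial one.
These sets $K$ are exactly the nonfaces of $B(G)$. So the quotient is the chain complex of $(\Pi,B(G))$.
\end{proof}

The cancellation in this proof, which leaves the connected dominating sets of the complement of $G$, also occurs in the work of Caputi, Celoria and Collari \cite{CCC}.

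\section{Appendix}

Let $C$ be $d$-partite and $d$-uniform.
According to \cite[Proposition 5.2]{Nem}, the ideal $I(C)$ has a linear resolution if the following holds for all transversals $e$ and $e'$: neither $C_{e\cup e'}$ nor its $d$-partite complement has a projection to two or more parts that consists of two disjoint edges.
We have not used this statement, and it fails for $d=5$.
The example is suggested by Lawrence's theory of lopsided sets \cite{Law}.

\begin{example}
Let each of five parts have two elements, so that transversals are sign vectors.
Let $C$ consist of the ten vectors with at most one sign change.
These are the sign vectors at $1,\ldots,5$ of the real polynomials of degree at most one that vanish at none of these points.
After reversing the second and fourth signs, the complement of $C$ consists of the vectors with at most two sign changes. These arise in the same way from polynomials of degree at most two.

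So each of the two sets is the set of regions of an arrangement of five distinct hyperplanes.
Prescribing some of the signs selects the regions inside a convex cone, and any two of these are connected inside the cone by changes of one sign at a time.
Projections preserve this connectedness, and two disjoint edges on at least two parts are not connected. Hence the condition above holds.

However, the complex of boxes of $C$ is a $10$-cycle. The first linear strand is therefore $R^{10}\leftarrow R^{10}$, and it cannot resolve a module of rank one.
\end{example}

\end{document}
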